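\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\Rnl}{\R^{n-1}}
\newcommand{\cs}{\mathcal S}
\newcommand{\cd}{\mathcal D}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cm}{\mathcal M}
\newcommand{\fspq}{F^{s,\vec a}_{\vec p,q}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[2]{\|#1\,|#2\|}
\newcommand{\Norm}[2]{\bigl\|\,#1\,\big|#2\bigr\|}

\title[Sharp trace theorems for mixed norms]
{Sharp trace theorems for Lizorkin--Triebel spaces with mixed norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
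\keywords{Traces, Besov and Lizorkin--Triebel spaces, mixed norms,
approximation spaces, dyadic ball criterion}
\subjclass[2020]{46E35, 42B25}

\begin{document}
\begin{abstract}
The restriction of the quasi-homogeneous, mixed-norm Lizorkin--Triebel space
$\fspq(\Rn)$ to an arbitrary coordinate hyperplane is determined for all
$s\in\R$, $0<\vec p<\infty$ and $0<q\le\infty$. We characterise the parameters
for which the distributional trace exists, identify its range in all these
cases, and find the exact set of $s$ for which the range is the expected space
of Besov or Lizorkin--Triebel type. All borderlines are included. The threshold
does not depend on $q$, and it is a maximum of two sums, where maximal functions
give a sum of maxima. This improves, and in one region corrects, the trace
theorems of Johnsen and Sickel. The main tool is a sharp dyadic ball criterion,
obtained from a stopping time argument.
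\end{abstract}
\maketitle

\section{Introduction}

Mixed norms enter trace theory through parabolic boundary problems. Suppose a
solution of the heat equation in a half-space of $\R^d$ is measured in $L_p$ with
respect to space and in $L_{p_t}$ with respect to time. Its boundary data are
then traces of an anisotropic space with a mixed norm. For $1<p,p_t<\infty$ the
initial values form a Besov space, whereas the lateral values form a
Lizorkin--Triebel space with sum exponent $p$; see \cite{Wei,DHP,JMS}.

The underlying general problem is to describe the restriction of $\fspq(\Rn)$ to
a hyperplane $\{x_m=0\}$. Berkolaiko \cite{Ber85,Ber87} solved it when all
exponents lie in $]1,\infty[\,$. Johnsen and Sickel \cite{JS} allowed arbitrary
positive exponents, for $m=1$ and $m=n$. They decided when the trace exists,
except for a borderline case with $m=n$. They identified its range under a
stronger condition on $s$, which in general leaves an interval of values of $s$
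untreated.

Here the problem is solved for every $m$ and all parameters. For $m=1$ our main
result says that the trace maps $\fspq(\Rn)$ boundedly onto
$F^{s-a_1/p_1,a''}_{p'',p_1}(\Rnl)$, where $p''=(p_2,\dots,p_n)$ and similarly
for $a''$, \emph{if and only if}
\begin{equation}\label{intro-eq}
 s-\frac{a_1}{p_1}>\max\Big(\sum_{k>1}a_k\big(\frac1{p_1}-1\big),\
 \sum_{k>1}a_k\big(\frac1{\min(1,p_2,\dots,p_k)}-1\big)\Big).
\end{equation}
Iterated maximal functions, as used in \cite{JS}, treat one variable at a time
and so put the maximum inside the sum. However, the first sum in
\eqref{intro-eq} is forced by examples with very many scales, the second by
examples with a single scale, and we show that the two kinds cannot be combined.

Even with this gain, the untreated interval does not disappear. In the parabolic
setting $\vec a=(1,\dots,1,2)$, with $p<1\le p_t$, the lateral trace exists for
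$s-\frac1p\ge(d-1)(\frac1p-1)$, but it has the expected range only for
$s-\frac1p>(d+1)(\frac1p-1)$. In between, the range is an approximation space.

The results are stated in Section~\ref{main-sect}. Section~\ref{mixd-sect}
recalls the spaces and establishes the convergence criteria; the central estimate
is Proposition~\ref{box-prop}. The counterexamples and the proofs of the trace
theorems follow in Section~\ref{prfs-sect}, and Section~\ref{finl-sect} has some
closing comments.

\section{Traces on an arbitrary coordinate hyperplane}\label{main-sect}

\subsection{The main theorems}
Throughout $n\ge2$, $\vec a,\vec p\in\,]0,\infty[\,^n$, $0<q\le\infty$, $s\in\R$
and $m\in\{1,\dots,n\}$. We write $x=(x',x_m,x'')$ and $y=(x',x'')$, and likewise
$\tilde p=(p',p'')$, $\tilde a=(a',a'')$. Tangential coordinates keep their
indices $k\ne m$. The trace $\gamma=\gamma_{0,m}$ is evaluation at $x_m=0$ on the
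subspace $C(\R_{x_m},\cd'(\Rnl))$ of $\cd'(\Rn)$. Put
\[
 \sigma=s-\frac{a_m}{p_m},\qquad r_k=\max(1,p_k),\qquad
 \rho_k=\min\big(\{1\}\cup\{\,p_l\mid l\le k,\ l\ne m\,\}\big).
\]
The following numbers govern the problem:
\begin{gather*}
 \sigma_0=\sum_{k\ne m}a_k\big(\frac1{p_k}-1\big)_+,\qquad
 \sigma_1=\sum_{k\ne m}a_k\big(\frac1{\rho_k}-1\big),\\
 \sigma_2=\sum_{k<m}a_k\big(\frac1{\rho_k}-1\big)
   +\sum_{k>m}a_k\big(\frac1{p_m}-1\big),\qquad
 \sigma_*=\max(\sigma_1,\sigma_2).
\end{gather*}
Note that $0\le\sigma_0\le\sigma_1\le\sigma_*$.

\begin{thm}\label{exist-thm}
The following properties are equivalent:
\begin{itemize}
\item[(i)] either $\sigma>\sigma_0$; or $\sigma=\sigma_0$ and $p_m\le1$; or
 $\sigma=\sigma_0$ and $p_k<1$ for some $k>m$;
\item[(ii)] $\gamma$ is a continuous map $\fspq(\Rn)\to\cd'(\Rnl)$.
\end{itemize}
When they hold,
$\fspq(\Rn)\hookrightarrow C_{\mathrm b}(\R_{x_m},L_{\tilde r}(\Rnl))$ with
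$\tilde r=(r_k)_{k\ne m}$.
\end{thm}

We call $\sigma$ \emph{admissible} if (i) holds. To describe the range, the
integration over $x_m$ is replaced by a summation. For sequences $(f_j)_{j\ge0}$
of functions on $\Rnl$ let
\[
 \norm{f_j}{E}=\Norm{\big(\sum_{j}\norm{f_j(\cdot,x'')}{L_{p'}}^{p_m}
 \big)^{1/p_m}}{L_{p''}},\qquad
 \norm{f_j}{E^\sigma}=\norm{2^{j\sigma}f_j}{E}.
\]
With a Littlewood--Paley decomposition $1=\sum\Phi_j$, the \emph{expected} trace
space $G^\sigma$ consists of the $f\in\cs'(\Rnl)$ for which
\[
 \norm{f}{G^\sigma}=\norm{\Phi_j(D)f}{E^\sigma}<\infty .
\]
Thus $G^\sigma=F^{\sigma,a''}_{p'',p_1}$ for $m=1$, and
$G^\sigma=B^{\sigma,a'}_{p',p_n}$ for $m=n$.

By a \emph{ball sequence} we mean a sequence $(f_j)_{j\ge0}$ in $\cs'$ with
\[
 \supp\hat f_j\subset\Pi_j:=\{\,\xi\mid |\xi_k|\le2^{ja_k}\text{ for all }k\,\}.
\]
For admissible $\sigma$, every ball sequence in $E^\sigma$ is summable in
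$L_{\tilde r}$ by Lemma~\ref{conv-lem} below. The sums $f=\sum f_j$ form the
\emph{approximation space} $A^\sigma$. Its quasi-norm is the infimum of
$\norm{f_j}{E^\sigma}$ over all such representations of $f$. Clearly
$G^\sigma\hookrightarrow A^\sigma$.

\begin{thm}\label{range-thm}
For every admissible $\sigma$ one has $\gamma(\fspq(\Rn))=A^\sigma$, and
$\norm{f}{A^\sigma}$ is equivalent to
$\inf\{\,\norm{u}{\fspq}\mid\gamma u=f\,\}$. If $\sigma=0$ is admissible, then
$A^0=L_{\tilde p}(\Rnl)$.
\end{thm}

The next theorem is our main result.

\begin{thm}\label{main-thm}
For admissible $\sigma$ the following properties are equivalent:
\begin{itemize}
\item[(a)] $\sigma>\sigma_*$;
\item[(b)] $\gamma$ is a bounded surjection $\fspq(\Rn)\to G^\sigma$;
\item[(c)] $\gamma(\fspq(\Rn))\subset G^\sigma$.
\end{itemize}
When $\sigma>0$, they are also equivalent to each of the following:
\begin{itemize}
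\item[(d)] $\gamma(\fspq(\Rn))$ equals $G^\sigma$, or it equals a mixed-norm
 Besov or Lizorkin--Triebel space with anisotropy $\tilde a$ and otherwise
 arbitrary parameters;
\item[(e)] $\gamma\colon\fspq(\Rn)\to A^\sigma$ has a bounded linear
 right-inverse that commutes with the translations in $y$.
\end{itemize}
\end{thm}

The range of $s$ for Cauchy data is then also exact.

\begin{cor}\label{Cauchy-cor}
For an integer $M\ge0$, the map
$u\mapsto(\gamma\partial_{x_m}^\nu u)_{0\le\nu\le M}$ is a bounded surjection
$\fspq(\Rn)\to\prod_{\nu=0}^MG^{\sigma-\nu a_m}$ if and only if
$\sigma-Ma_m>\sigma_*$. In this case it has a bounded linear right-inverse.
\end{cor}

\subsection{Remarks on the borderlines}
For $m=1$, Theorem~\ref{exist-thm} is \cite[Thm.~2.1]{JS}. For $m=n$ it decides
the case left open in \cite[Thm.~2.4]{JS}. For $m=n$, condition (a) is the
hypothesis of \cite[Thm.~2.5]{JS}, which is now seen to be necessary.

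For $m=1$, property (b) is stated in \cite[Thm.~2.2]{JS} under the assumption
\[
 \sigma>\Sigma(q):=\sum_{k>1}a_k\Big(\frac1{\min(\rho_k,q)}-1\Big).
\]
The proof there applies a convergence criterion in the target space, whose sum
exponent is $p_1$, so it yields (b) for $\sigma>\Sigma(p_1)$. The printed
statement is true when $q\le p_1$ or $p_1\ge1$, but not in general. For example,
if $\vec a=(1,1)$, $\vec p=(\frac12,2)$ and $q=2$, it asserts (b) for $s>2$,
whereas (b) holds only for $s>3$.

The condition $\sigma>\Sigma(p_1)$ is in turn not sharp. Indeed
$\sigma_*\le\Sigma(p_1)$, with strict inequality precisely when
$\rho_n<p_1<\rho_2$. For $\vec a=(1,1,1)$ and $\vec p=(\frac12,1,\frac13)$ it
requires $s>5$, while the exact range is $s>4$.

\begin{rem}[related work]
The spaces $G^\sigma$ go back to Berkolaiko \cite{Ber85,Ber87};
cf.\ \cite[Rem.~2.12]{JS}. For unmixed norms $\sigma_0=\sigma_*$, and this case
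was settled by Farkas, Johnsen and Sickel \cite{FJS}. From them we take the use
of approximation spaces as ranges. The independence of $q$ rests on an idea of
Frazier and Jawerth \cite{FJ}. The restriction estimate in
Section~\ref{restr-ssect} and the functions $w_j$ used there are adapted from
\cite{JS}.

Proposition~\ref{box-prop} is a discrete change of aperture inequality. For
unmixed tent spaces the sharp exponent is due to Auscher \cite{Aus}. Chang, Wang,
Yang and Zhang \cite{CWYZ} treated general function spaces by extrapolation from
weights, with an exponent expressed through a single convexity index. We also use
Rubio de Francia's extrapolation method, but apply it to a different inequality.
The use of independent sets at many scales in Section~\ref{nec-ssect} is borrowed
from Christ and Seeger \cite{CS}, who obtained necessary conditions for unmixed
$L_p(\ell_q)$-inequalities in this way.
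\end{rem}

\section{Mixed norms and dyadic criteria}\label{mixd-sect}

\subsection{Notation and preliminaries}
The notation below is used for each of the groups of variables $x$, $y$, $x'$,
$x''$, with the corresponding components of $\vec a$ and $\vec p$. A norm over an
empty group is an absolute value. We write $|\vec a|=\sum a_k$, and $[t]$ for the
integer part of $t$. In $L_{\vec p}$ the integrations are performed in the order
of increasing $k$, and $\norm{u_j}{L_{\vec p}(\ell_q)}$ is the $L_{\vec p}$-norm
of $(\sum|u_j|^q)^{1/q}$.

Fix $\theta_k\in\cs(\R)$ such that $\hat\theta_k$ is even, has values in $[0,1]$
and support in $]-1,1[\,$, and equals $1$ near $[-2^{-a_k},2^{-a_k}]$. Then
$\theta_k$ is real, and $\theta_k\ge c>0$ on $[-1,1]$. Let
\[
 \Psi_j(\xi)=\prod_k\hat\theta_k(2^{-ja_k}\xi_k)\quad(j\ge0),\qquad
 \Psi_j=0\quad(j<0),\qquad\Phi_j=\Psi_j-\Psi_{j-1}.
\]
For $j\ge0$ we have $\Psi_j=1$ near $\Pi_{j-1}$ and $\Phi_j\ge0$, and for $j\ge1$
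also $\supp\Phi_j\subset\Pi_j\setminus\Pi_{j-2}$. The spaces $\fspq$ and
$B^{s,\vec a}_{\vec p,q}$ are defined by the quasi-norms of
$(2^{js}\Phi_j(D)u)_{j\ge0}$ in $L_{\vec p}(\ell_q)$ and $\ell_q(L_{\vec p})$,
respectively. They do not depend on the choice of decomposition. We quote two
results.

\emph{The dyadic corona criterion} \cite[Lem.~3.20, 3.21]{JS}. If $(u_j)$ is a
ball sequence with $\supp\hat u_j\cap\Pi_{j-2}=\emptyset$ for $j\ge1$, and
$(2^{js}u_j)\in L_{\vec p}(\ell_q)$, then $\sum u_j$ converges in $\cs'$ and
$\norm{\sum u_j}{\fspq}\le c\norm{2^{js}u_j}{L_{\vec p}(\ell_q)}$. The analogue
holds for Besov spaces.

\emph{Nikol$'$skij's inequalities} \cite{JS07}, \cite[Thm.~3.7]{JS}. Let
$p_k\le v_k\le\infty$ and $\delta=\sum a_k(\frac1{p_k}-\frac1{v_k})$. Every ball
sequence satisfies
$\norm{f_j}{L_{\vec v}}\le c2^{j\delta}\norm{f_j}{L_{\vec p}}$ for each $j$. If
all $v_k$ are finite and $\vec v\ne\vec p$, then moreover
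\begin{equation}\label{Nik-eq}
 \Norm{\sum_j|f_j|}{L_{\vec v}}\le c\Norm{\sup_j2^{j\delta}|f_j|}{L_{\vec p}}.
\end{equation}

Fix $0<\tau<\min(1,q,p_1,\dots,p_n)$ and put $\kappa=\max(p_1,\dots,p_n)$. By
Minkowski's inequality for the exponents $\vec p/\tau$, the power
$\norm{\cdot}{E}^\tau$ is subadditive. By the reverse inequality for
$\vec p/\kappa$,
\begin{equation}\label{disj-eq}
 \sum_l\norm{e^l}{E}^\kappa\le\Norm{\sum_le^l}{E}^\kappa
 \quad\text{for disjointly supported }e^l\in E.
\end{equation}
The quasi-norm of $E$ is unchanged when the indices $j$ are relabelled.

Finally, $\cq_j$ denotes the \emph{boxes of generation} $j\ge0$. These are the
products of half-open dyadic intervals of lengths $2^{-[ja_k]}$. Boxes of
different generations are regarded as different objects. Each $P\in\cq_{j+l}$
lies in exactly one $Q\in\cq_j$, its ancestor, and the ratio of their $k$th sides
is between $2^{la_k-1}$ and $2^{la_k+1}$. The centre of $P$ is written $z_P$.

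\subsection{Maximal inequalities}
Let $M_k$ be the Hardy--Littlewood operator in $x_k$, and put
$M_{k,t}f=(M_k|f|^t)^{1/t}$. By Bagby's inequality \cite{Bag},
cf.\ \cite[Sect.~3.4]{JS},
\begin{equation}\label{Bagby-eq}
 M_{k,t}\text{ is bounded on }L_{\vec p}(\ell_q)\text{ for }
 0<t<\min(q,p_1,\dots,p_k).
\end{equation}
Let $\cm_{\vec t}$ be the composite of the $M_{k,t_k}$, the lowest $k$ acting
first, and put $\cm=\cm_{(\tau,\dots,\tau)}$. The operator $\cm$ in the variables
$y$ is bounded on $E$. Indeed, $E$ is isometric to a subspace of
$L_{\vec p}(\Rn)$, when $(f_j)$ is identified with
$\sum\chi_{[j,j+1[}(x_m)f_j(y)$.

If $f_j\in L_{\vec p}$ has spectrum in $\Pi_j$, then \cite[Prop.~3.11]{JS} and a
dilation give
\begin{equation}\label{Peetre-eq}
 f_j^*(x):=\sup_z|f_j(z)|\prod_k(1+2^{ja_k}|x_k-z_k|)^{-1/\tau}\le c\,\cm f_j(x),
\end{equation}
with $c$ independent of $j$. Hence $\norm{f_j^*}{E}\le c\norm{f_j}{E}$ for ball
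sequences.

We need two further observations. First, let $h$ have the constant value $h_P$ on
each cell $P$ of a rectangular grid with mesh sizes $\delta_k$. Taking the mean
of $|h|^\tau$ over a rectangle centred at $x$ and containing $P$, one finds
$|h_P|\le c\prod_k(1+|x_k-z_{P,k}|/\delta_k)^{1/\tau}\cm h(x)$. Therefore
\begin{equation}\label{step-eq}
 \sum_P|h_P|\prod_k\big(1+|x_k-z_{P,k}|/\delta_k\big)^{-2-1/\tau}\le c\,\cm h(x),
\end{equation}
with $c$ independent of the grid.

Secondly, let $\eps_\nu$ be independent random signs. For finitely many ball
sequences $(e_j^\nu)_j\in E$,
\begin{equation}\label{sign-eq}
 \Norm{\max_\nu(e_j^\nu)^*}{E}^\tau\le
 c\,\mathbb E\Norm{\sum_\nu\eps_\nu e_j^\nu}{E}^\tau .
\end{equation}
In fact, $\max(|z+w|,|z-w|)\ge|z|$ gives
$\max|z_\nu|^\tau\le2\,\mathbb E|\sum\eps_\nu z_\nu|^\tau$ for complex numbers. So
pointwise
$(\max_\nu(e_j^\nu)^*)^\tau\le2\,\mathbb E((\sum\eps_\nu e_j^\nu)^*)^\tau$. Now
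\eqref{sign-eq} follows from Minkowski's inequality for $\vec p/\tau$ and
\eqref{Peetre-eq}.

\subsection{An inequality for dyadic boxes}
In this subsection $\vec a$, $\vec p$ are arbitrary vectors in
$]0,\infty[\,^d$, and $0<q,\rho<\infty$. Given numbers $b_P\ge0$ indexed by the
boxes of all generations, set
\[
 \beta_l(B)=\Big(\sum_{P\in\cq_{i+l},\ P\subset B}b_P^\rho\Big)^{1/\rho}
 \quad\text{for }B\in\cq_i,\ l\ge0 .
\]

\begin{prop}\label{box-prop}
Let
\[
 \Gamma=\max\Big(\frac{|\vec a|}q,\
 \sum_{k=1}^d\frac{a_k}{\min(\rho,p_1,\dots,p_k)}\Big).
\]
For each $\eps>0$ there is a constant $c$ such that, for all $N\ge0$ and all
$(b_P)$,
\[
 \Norm{\big(\sum_Q\beta_N(Q)^q\chi_Q\big)^{1/q}}{L_{\vec p}}\le
 c\,2^{N(\Gamma+\eps)}\Norm{\big(\sum_Pb_P^q\chi_P\big)^{1/q}}{L_{\vec p}}.
\]
\end{prop}

\begin{proof}
$1^\circ$ Choose $t_k<\min(\rho,p_1,\dots,p_k)$ with
$\sum a_k/t_k\le\Gamma+\eps$. Since $t_k\le\rho$, the number $\beta_l(B)$ is at
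most the iterated $\ell_{t_1},\dots,\ell_{t_d}$-norm of the array
$(b_P)_{P\subset B}$. Writing each of these norms as a mean value over a side of
$B$, we get
\begin{equation}\label{point-eq}
 \beta_l(B)\chi_B\le c\,2^{l(\Gamma+\eps)}
 \cm_{\vec t}\Big(\sum_{P\in\cq_{i+l}}b_P\chi_P\Big),\qquad B\in\cq_i .
\end{equation}
For $q\ge\rho$ the claim follows from this and \eqref{Bagby-eq}.

Suppose $q<\rho$. Replacing $b_P$, $\vec p$, $\rho$, $\Gamma$ by $b_P^q$,
$\vec p/q$, $\rho/q$, $q\Gamma$, we may assume $q=1<\rho$. By monotone
convergence we may assume that only finitely many $b_P$ are non-zero. Put
\begin{gather*}
 g=\sum_Pb_P\chi_P,\qquad S=\sum_Q\beta_N(Q)\chi_Q,\qquad
 Y_l=\sup_B\beta_l(B)\chi_B,\\
 H=2^{N|\vec a|}g+\sum_{l=0}^N2^{(N-l)|\vec a|}Y_l .
\end{gather*}
By \eqref{point-eq}, $Y_l\le c2^{l(\Gamma+\eps)}\cm_{\vec t}\,g$. Fix
$0<\vartheta<\min(1,p_1,\dots,p_d)$. As $|\vec a|\le\Gamma$, the scalar case of
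\eqref{Bagby-eq} gives
\[
 \norm{H}{L_{\vec p}}\le c(N+2)^{1/\vartheta}2^{N(\Gamma+\eps)}\norm{g}{L_{\vec p}}.
\]
Since $\eps$ is arbitrary, it suffices to prove
\begin{equation}\label{SH-eq}
 \norm{S}{L_{\vec p}}^\vartheta\le c(N+1)\norm{H}{L_{\vec p}}^\vartheta .
\end{equation}

$2^\circ$ Let $w\ge0$ be locally integrable, write $w(B)=\int_Bw$, and assume
\begin{equation}\label{A1-eq}
 \frac{w(Q)}{|Q|}\le C_0\frac{w(B)}{|B|}\quad\text{for all boxes }B\subset Q .
\end{equation}
We claim that, with $c$ depending only on $C_0$ and $\vec a$,
\begin{equation}\label{weak-eq}
 w(\{S>\lambda\})\le\frac{c(N+1)}\lambda\int\min(H,\lambda)\,w\,dx
 \quad\text{for all }\lambda>0 .
\end{equation}
Let $\Omega=\{H>\lambda\}$, and let $\mathcal G$ be the family of boxes not
contained in $\Omega$. Only these boxes contribute to $S$ outside $\Omega$, so
\begin{equation}\label{Cheb-eq}
 w(\{S>\lambda\})\le w(\Omega)+\frac1\lambda\sum_{Q\in\mathcal G}\beta_N(Q)w(Q).
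\end{equation}

Fix $Q\in\mathcal G$ of generation $j$. Call a box $B\subset Q$ of generation
$j+N-l$, $0\le l\le N$, \emph{heavy} if $2^{(N-l)|\vec a|}\beta_l(B)>\lambda$.
Heavy boxes lie in $\Omega$, so $Q$ itself is not heavy. Let $\mathcal B(Q)$
consist of the heavy boxes without a heavy ancestor. The parent of such a $B$ is
not heavy, whence
\[
 2^{(N-l)|\vec a|}\beta_l(B)\le2^{|\vec a|}\lambda,\qquad l=l(B).
\]
Let $\mathcal L(Q)$ consist of the $P\in\cq_{j+N}$ that lie in $Q$ but in no
member of $\mathcal B(Q)$. These are not heavy, so
$2^{N|\vec a|}b_P\le\lambda$. The two families together partition $Q$. Hence
\[
 h_Q:=\lambda\sum_{B\in\mathcal B(Q)}\chi_B
 +2^{N|\vec a|}\sum_{P\in\mathcal L(Q)}b_P\chi_P
\]
satisfies $0\le h_Q\le\lambda\chi_Q$, and it is constant on the boxes of
generation $j+N$. Because $\rho\ge1$, we have
$\beta_N(Q)\le\sum_{\mathcal B(Q)}\beta_{l(B)}(B)+\sum_{\mathcal L(Q)}b_P$. So
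\eqref{A1-eq} gives
\begin{equation}\label{hQ-eq}
 \beta_N(Q)w(Q)\le c\int h_Q\,w\,dx .
\end{equation}

Next we show that
\begin{equation}\label{overlap-eq}
 \sum_{Q\in\mathcal G}h_Q\le(N+1)\min(H,\lambda).
\end{equation}
A point $z\notin\Omega$ lies in no heavy box, so
$\sum h_Q(z)\le2^{N|\vec a|}g(z)\le H(z)\le\lambda$. Now let $x\in\Omega$ be a
point where the sum is positive. Among the finitely many $Q\in\mathcal G$ with
$h_Q(x)>0$, let $Q_0$ have the highest generation $j_0$, and pick
$z\in Q_0\setminus\Omega$. The $h_Q$ for which $Q$ has generation at most $j_0-N$
are constant on $Q_0$. Their sum at $x$ therefore equals their sum at $z$, which
is at most $\lambda$. Each of the remaining $N$ generations contributes at most
$\lambda$. This proves \eqref{overlap-eq}. Since
$\lambda w(\Omega)\le\int\min(H,\lambda)w\,dx$, the claim \eqref{weak-eq} follows
from \eqref{Cheb-eq}--\eqref{overlap-eq}.

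$3^\circ$ Multiply \eqref{weak-eq} by $\lambda^{\vartheta-1}$ and integrate over
$\lambda>0$. As $0<\vartheta<1$, this gives
\begin{equation}\label{weighted-eq}
 \int S^\vartheta w\,dx\le c(N+1)\int H^\vartheta w\,dx .
\end{equation}
The dual $X$ of $L_{\vec p/\vartheta}$ is the mixed-norm space with the conjugate
exponents \cite{BP}, and these lie in $]1,\infty[\,$. The operator
$M_\cq h(x)=\sup_{Q\ni x}|Q|^{-1}\int_Q|h|$ is dominated by $cM_d\cdots M_1h$. So
it is bounded on $X$, say with norm $C_0/2$. Given $h\ge0$ with
$\norm{h}{X}\le1$, put $w=\sum_{i\ge0}C_0^{-i}M_\cq^ih$. Then $h\le w$,
$\norm{w}{X}\le2$ and $M_\cq w\le C_0w$. The last property implies \eqref{A1-eq}.
By \eqref{weighted-eq} and H\"older's inequality,
$\int S^\vartheta h\,dx\le c(N+1)\norm{H}{L_{\vec p}}^\vartheta$. The supremum
over $h$ yields \eqref{SH-eq}.
\end{proof}

\subsection{Convergence criteria}
We return to the parameters of Section~\ref{main-sect} and work on $\Rnl$.

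\begin{prop}\label{mult-prop}
For each $\eps>0$ there is a constant $c$ such that
\[
 \norm{\Phi_j(D)f_j}{E}\le c\,2^{N(\sigma_*+\eps)}\norm{f_j}{E}
\]
whenever $N\ge0$ and $\supp\hat f_j\subset\Pi_{j+N}$ for all $j$.
\end{prop}

\begin{proof}
Let $h_j=\sum_{P\in\cq_{j+N}}(\sup_P|f_j|)\chi_P$. By \eqref{Peetre-eq} at the
scale $j+N$, we have $\norm{h_j}{E}\le c\norm{f_j}{E}$ uniformly in $N$. Let
$\Av_j$ replace a function by its mean values on the boxes in $\cq_j$. The rapid
decay of $\mathcal F^{-1}\Phi_j$ and \eqref{step-eq} give
\[
 |\Phi_j(D)f_j|\le|\mathcal F^{-1}\Phi_j|*h_j\le c\,\cm(\Av_jh_j).
\]
So it suffices to estimate $\norm{\Av_jh_j}{E}$.

Write $\Av_j=\Av_j'\Av_j''$ according to $y=(x',x'')$. For fixed $j$ and $x''$,
apply Proposition~\ref{box-prop} in the variables $x'$, with $\rho=q=1$ and a
single generation. This gives
\[
 \norm{\Av_jh_j(\cdot,x'')}{L_{p'}}\le
 c\,2^{N(\sum_{k<m}a_k(1/\rho_k-1)+\eps)}\norm{\Av_j''h_j(\cdot,x'')}{L_{p'}}.
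\]
Now put $\rho=\min(1,p_1,\dots,p_{m-1})$. For boxes $P\in\cq_{j+N}$ in
$\R^{n-m}$, let $b_P=\norm{h_j(\cdot,x'')}{L_{p'}}$ with $x''\in P$, and let
$b_P=0$ in the generations below $N$. Since $\norm{\cdot}{L_{p'}}^\rho$ is
subadditive,
\[
 \norm{\Av_j''h_j(\cdot,x'')}{L_{p'}}\le c\,2^{-N|a''|}\beta_N(Q)
 \quad\text{for }x''\in Q\in\cq_j .
\]
Apply Proposition~\ref{box-prop} in the variables $x''$ with $q=p_m$. There
$\Gamma=\max(|a''|/p_m,\sum_{k>m}a_k/\rho_k)$, and
$\sum_{k<m}a_k(1/\rho_k-1)+\Gamma-|a''|=\sigma_*$. This proves the claim, with
$2\eps$ in place of $\eps$. For $m=1$ or $m=n$, one of the two steps is void.
\end{proof}

\begin{lem}\label{conv-lem}
If $\sigma$ is admissible, then
$\norm{\sum_j|f_j|}{L_{\tilde r}}\le c\norm{f_j}{E^\sigma}$ for all ball
sequences.
\end{lem}

\begin{proof}
For $\sigma>\sigma_0$, sum the estimates
$\norm{f_i}{L_{\tilde r}}\le c2^{i\sigma_0}\norm{f_i}{L_{\tilde p}}
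\le c2^{i(\sigma_0-\sigma)}\norm{f_j}{E^\sigma}$ over $i$.

Let $\sigma=\sigma_0=\sigma'+\sigma''$, where $\sigma'$ and $\sigma''$ collect
the terms with $k<m$ and $k>m$. Put
$g_j(x'')=2^{j\sigma'}\norm{f_j(\cdot,x'')}{L_{p'}}$. By the triangle inequality
and Nikol$'$skij's inequality in $x'$, it suffices to estimate
$\norm{\sum g_j}{L_{r''}}$. If no $k>m$ has $p_k<1$, then $r''=p''$, $\sigma''=0$
and $p_m\le1$, so the embedding $\ell_{p_m}\subset\ell_1$ suffices.

Otherwise $r''\ne p''$. For $Q\in\cq_j$ in $\R^{n-m}$ put $c_Q=\sup_Qg_j$, and let
\[
 h_j=\sum_{Q\in\cq_j}c_Q\chi_Q,\qquad
 \tilde g_j(x'')=\sum_{Q\in\cq_j}c_Q\prod_{k>m}
 \theta_k\big(2^{ja_k-1}(x_k-z_{Q,k})\big)^2 .
\]
Then $h_j(x'')\le c2^{j\sigma'}\norm{f_j^*(\cdot,x'')}{L_{p'}}$. In particular
the $c_Q$ are bounded for each $j$, so $(\tilde g_j)$ is a ball sequence.
Moreover $g_j\le c\tilde g_j\le c'\cm h_j$ by \eqref{step-eq}. Hence
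\eqref{Nik-eq} yields
\[
 \Norm{\sum g_j}{L_{r''}}\le c\Norm{\sup_j2^{j\sigma''}\tilde g_j}{L_{p''}}
 \le c\Norm{\sup_j2^{j\sigma''}h_j}{L_{p''}}\le c\norm{f_j^*}{E^\sigma},
\]
and \eqref{Peetre-eq} completes the proof.
\end{proof}

We can now state the sharp dyadic ball criterion.

\begin{thm}\label{ball-thm}
If $\sigma>\sigma_*$, then every ball sequence in $E^\sigma$ satisfies
\begin{equation}\label{ball-eq}
 \Norm{\sum_jf_j}{G^\sigma}\le c\norm{f_j}{E^\sigma}.
\end{equation}
Conversely, if $\sigma\in\R$ and \eqref{ball-eq} holds for all finite ball
sequences in $\cs(\Rnl)$, then $\sigma>\sigma_*$.
\end{thm}

\begin{proof}[Proof of the first part]
By Lemma~\ref{conv-lem}, $f=\sum f_j$ converges in $L_{\tilde r}$. So
$\Phi_j(D)f=\sum_{N\ge-1}\Phi_j(D)f_{j+N}$ pointwise, where $f_{-1}=0$.
Proposition~\ref{mult-prop} gives
\[
 \norm{f}{G^\sigma}^\tau\le c\sum_{N\ge-1}2^{N(\sigma_*+\eps-\sigma)\tau}
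 \norm{f_j}{E^\sigma}^\tau ,
\]
and the series converges for $\eps<\sigma-\sigma_*$.
\end{proof}

\section{Proofs}\label{prfs-sect}

\subsection{The necessary conditions in Theorem~\ref{ball-thm}}\label{nec-ssect}
In this subsection \eqref{ball-eq} is assumed for all finite ball sequences in
$\cs(\Rnl)$.

\subsubsection{Reduction to sets}
Let $I$ be a set of tangential indices, put $\alpha=\sum_{k\in I}a_k$, and let
$N\ge3$. A \emph{plate with base} $i$ is a product $P$ of dyadic intervals, of
generation $i+N$ for $k\in I$ and of generation $i$ for the other $k$. For
$0\le l\le N$, let $P^{(l)}$ arise by replacing the sides with $k\in I$ by their
ancestors of generation $i+N-l$. For a union $W$ of plates with the same base,
$W^{(l)}$ is the union of the corresponding $P^{(l)}$.

\begin{lem}\label{test-lem}
Suppose $I\ne\emptyset$. For $0\le\nu<L$, let $b_\nu>0$ and let $W_\nu$ be a
finite union of plates with base $\nu N$. Then
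\[
 \sum_{l=1}^{N-2}2^{-l(\sigma+\alpha)\kappa}
 \Norm{(b_\nu\chi_{W_\nu^{(l)}})_\nu}{E}^\kappa
 \le c\Norm{(b_\nu\chi_{W_\nu})_\nu}{E}^\kappa ,
\]
with $c$ independent of $N$, $L$, $b_\nu$ and $W_\nu$.
\end{lem}

\begin{proof}
For a plate $P$ of $W_\nu$, with base $i=\nu N$ and centre $z$, put
\[
 \eta_P(y)=\prod_{k\in I}\theta_k(2^{(i+N)a_k}(y_k-z_k))
 \prod_{k\notin I}\theta_k(2^{ia_k}(y_k-z_k)).
\]
Then $\eta_P\ge c>0$ on $P$. Given signs $\eps_P$, let
$f_{i+N}=2^{-(i+N)\sigma}b_\nu\sum_P\eps_P\eta_P$, summed over the plates of
$W_\nu$, and let the other $f_j$ vanish. This is a finite ball sequence. By
\eqref{step-eq}, its $E^\sigma$-norm is at most
$c\norm{b_\nu\chi_{W_\nu}}{E}$.

Let $j=i+N-l$ with $1\le l\le N-2$. Both $\Psi_j(D)$ and $\Psi_{j-1}(D)$ leave
the factors of $\eta_P$ with $k\notin I$ unchanged. For $k\in I$, the operator
$\Psi_j(D)$ turns the factor into $2^{-la_k}\theta_k(2^{ja_k}(y_k-z_k))$, and
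similarly for $j-1$. Hence
\[
 \Phi_j(D)\eta_P(y)=(1-2^{-\alpha})2^{-l\alpha}\eta_P(y)
 \quad\text{if }y_k=z_k\text{ for all }k\in I .
\]
So the maximal function \eqref{Peetre-eq} of $\Phi_j(D)\eta_P$, at the scale $j$,
is at least $c2^{-l\alpha}$ on $P^{(l)}$.

Apply \eqref{sign-eq} to the ball sequences
$(2^{(j-i-N)\sigma}b_\nu\Phi_j(D)\eta_P)_j$, indexed by $(\nu,P)$, and then use
\eqref{ball-eq}. It follows that the sequence having
$2^{-l(\sigma+\alpha)}b_\nu\chi_{W_\nu^{(l)}}$ in position $(\nu+1)N-l$ has
$E$-norm at most $c\norm{b_\nu\chi_{W_\nu}}{E}$. These positions are distinct, so
\eqref{disj-eq} gives the lemma.
\end{proof}

\begin{lem}\label{set-lem}
Let $\mathcal K$ be $\{k\mid k<m\}$ or $\{k\mid k\ne m\}$, and let
$I=\{\,k\in\mathcal K\mid\rho_k<1\,\}$. For all $i$ and $N$ there is a non-empty
finite union $U_i$ of plates with base $i$, in the variables
$(x_k)_{k\in\mathcal K}$, such that the mixed norm in these variables satisfies
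\[
 \|\chi_{U_i^{(l)}}\|\ge c\,2^{l\sum_{k\in I}a_k/\rho_k}\|\chi_{U_i}\|,
 \qquad0\le l\le N,
\]
with $c>0$ independent of $i$, $l$ and $N$.
\end{lem}

\begin{proof}
Split $I$ into the maximal blocks on which $\rho_k$ is constant. Mixed norms are
multiplicative on tensor products. So it suffices to treat one block, and to take
an interval of generation $i$ for each $k\in\mathcal K\setminus I$.

The first index $k_0$ of a block has $p_{k_0}=\rho_{k_0}$. Take a box $Q$ of
generation $i$ in the other variables of the block, and let $P_1,\dots,P_T$ be
its subboxes of generation $i+N$. On the $x_{k_0}$-axis choose intervals
$J_1,\dots,J_T$ of generation $i+N$ with distinct ancestors in generation $i$.
Put $U=\bigcup_tJ_t\times P_t$. If the block is $\{k_0\}$, then $U=J_1$ and the
$P_t$ are omitted.

Over each point of $Q$, the section of $U^{(l)}$ in the direction $x_{k_0}$
consists of $|P_1^{(l)}|/|P_1|$ disjoint intervals of length $|J_1^{(l)}|$. All
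other sections are empty. Since $x_{k_0}$ is integrated first,
\[
 \frac{\|\chi_{U^{(l)}}\|}{\|\chi_U\|}=
 \Big(\frac{|J_1^{(l)}|\,|P_1^{(l)}|}{|J_1|\,|P_1|}\Big)^{1/p_{k_0}}
 \ge c\,2^{l\sum a_k/\rho_k},
\]
where the sum extends over the block.
\end{proof}

\subsubsection{One scale: $\sigma>\sigma_1$}
Suppose first that $\sigma_1>0$. Use Lemma~\ref{set-lem} with all tangential
variables, and Lemma~\ref{test-lem} with $L=1$ and $W_0=U_0$. This gives
$\sum_{l=1}^{N-2}2^{l(\sigma_1-\sigma)\kappa}\le c$ for all $N$. Hence
$\sigma>\sigma_1$.

If $\sigma_1=0$, we must exclude $\sigma\le0$. Let $w=\mathcal F^{-1}\Psi_0$. The
ball sequence with $f_j=w/J$ for $J<j\le2J$, and $f_j=0$ otherwise, has sum $w$.
Its $E^\sigma$-norm tends to $0$ as $J\to\infty$ if $\sigma<0$, and also if
$\sigma=0$ and $p_m>1$. This contradicts \eqref{ball-eq}.

There remains the case $\sigma=0$, $p_m\le1$. Fix $k\ne m$, and let $\xi^j$ be
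$2^{(j-1)a_k}$ times the $k$th unit vector. For large $j$ we have $\Phi_j=1$ on
$\xi^j+\Pi_0$, and the other $\Phi_i$ vanish there. So for large $J$,
\[
 f(y)=\frac1J\sum_{J<j\le2J}e^{\mathrm iy\cdot\xi^j}w(y)
 \quad\text{has}\quad
 \norm{f}{G^0}=J^{1/p_m-1}\norm{w}{L_{\tilde p}}\ge\norm{w}{L_{\tilde p}}.
\]
The terms are orthogonal, so $f\to0$ in $L_2$. Since $|f|\le|w|$, dominated
convergence gives $f\to0$ in $L_{\tilde p}$. This contradicts \eqref{ball-eq} for
the sequence whose only non-zero term is $f_{2J}=f$.

\subsubsection{Many scales: $\sigma>\sigma_2$}
For $m=n$ one has $\sigma_2=\sigma_1$, so let $m<n$. Take
\[
 I=\{\,k<m\mid\rho_k<1\,\}\cup\{m+1,\dots,n\},\qquad L=[2^{N|a''|}].
\]
Let $V_\nu$ be the set of $x''\in[0,1[\,^{n-m}$ such that, for every $k>m$, the
binary digits of $x_k$ vanish in the positions from $[\nu Na_k]+1$ to
$[(\nu+1)Na_k]$. Then $V_\nu^{(l)}$ is described in the same way, with
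$[((\nu+1)N-l)a_k]$ as the last position. For fixed $l$, the sets
$V_\nu^{(l)}$ are therefore independent events in the unit cube, with measures
comparable to $2^{-(N-l)|a''|}$.

Thus $Z_l=\sum_{\nu<L}\chi_{V_\nu^{(l)}}$ has a mean value $\mu_l$ comparable to
$2^{l|a''|}$. With integrals over the cube, independence gives
\[
 \int e^{Z_0}\,dx''\le e^{(e-1)\mu_0}\le c,\qquad
 \int Z_l^2\,dx''\le\mu_l+\mu_l^2\le c\mu_l^2 .
\]
By the second estimate and the Cauchy--Schwarz inequality, $Z_l\ge\mu_l/2$ on a
set whose measure is bounded from below. On the cube, the $L_{p''}$-norm lies
between the $L_\tau$-norm and the $L_\kappa$-norm. Hence
\[
 \norm{Z_0^{1/p_m}}{L_{p''}}\le c,\qquad
 \norm{Z_l^{1/p_m}}{L_{p''}}\ge c'\,2^{l|a''|/p_m}.
\]

Take $U_i$ from Lemma~\ref{set-lem} in the variables $x'$, and put
$W_\nu=U_{\nu N}\times V_\nu$ and $b_\nu=\norm{\chi_{U_{\nu N}}}{L_{p'}}^{-1}$.
For $m=1$ this means $W_\nu=V_\nu$ and $b_\nu=1$. Then
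\[
 \norm{b_\nu\chi_{W_\nu}}{E}\le c,\qquad
 \norm{b_\nu\chi_{W_\nu^{(l)}}}{E}\ge c'\,2^{l(\sigma_2+\alpha)}.
\]
Lemma~\ref{test-lem} yields
$\sum_{l=1}^{N-2}2^{l(\sigma_2-\sigma)\kappa}\le c$ for all $N$. So
$\sigma>\sigma_2$, and Theorem~\ref{ball-thm} is proved.

\subsection{Extension of ball sequences}\label{ext-ssect}
The intervals $\Lambda_j=[2^{-(j+1)a_m},2^{-ja_m}[$ are disjoint. So for all $s$,
$q$ and all sequences $(g_j)$ of measurable functions,
\begin{equation}\label{slab-eq}
 \Norm{2^{js}\chi_{\Lambda_j}(x_m)g_j(y)}{L_{\vec p}(\ell_q)}
 =(1-2^{-a_m})^{1/p_m}\norm{g_j}{E^\sigma}.
\end{equation}
Choose $\psi\in\cs(\R)$ with $\psi(0)=1$ and
$\supp\hat\psi\subset\,]2^{-a_m},1[\,$. For a ball sequence $(f_j)\in E^\sigma$,
the function $\psi(2^{ja_m}x_m)f_j(y)$ has spectrum in $\Pi_j\setminus\Pi_{j-1}$.
It is dominated by $cM_{m,\tau}(\chi_{\Lambda_j}f_j)$, because $\psi$ decays
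rapidly. The corona criterion, \eqref{Bagby-eq} and \eqref{slab-eq} now give
\begin{equation}\label{ext-eq}
 U=\sum_j\psi(2^{ja_m}x_m)f_j(y)\in\fspq,\qquad
 \norm{U}{\fspq}\le c\norm{f_j}{E^\sigma}.
\end{equation}
The tails of $(f_j)$ tend to $0$ in $E^\sigma$, by dominated convergence. Hence
the series converges in $\fspq$, also for $q=\infty$.

\subsection{Proof of Theorems~\ref{exist-thm} and \ref{range-thm}}
\label{restr-ssect}

\subsubsection{Necessity}
Suppose (i) fails. With products over $k\ne m$, let
\[
 w_j(y)=\prod_{p_k\ge1}\theta_k(y_k)\prod_{p_k<1}2^{ja_k}\theta_k(2^{ja_k}y_k).
\]
Then $\norm{w_j}{L_{\tilde p}}=c2^{-j\sigma_0}$, and $w_j$ has a non-zero limit
in $\cd'$. Take $f_j=w_j/J$ for $J<j\le2J$, and $f_j=0$ otherwise.

If $\sigma<\sigma_0$, subadditivity of $\norm{\cdot}{E}^\tau$ gives
$\norm{f_j}{E^\sigma}\to0$ as $J\to\infty$. Otherwise $\sigma=\sigma_0$, $p_m>1$
and $p_k\ge1$ for all $k>m$. Then $2^{j\sigma}\norm{w_j(\cdot,x'')}{L_{p'}}$ is
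independent of $j$, so $\norm{f_j}{E^\sigma}=cJ^{1/p_m-1}\to0$. In both cases the
Schwartz functions $U$ in \eqref{ext-eq} tend to $0$ in $\fspq$, while their
traces have a non-zero limit. So (ii) fails.

\subsubsection{Restriction}
Let $\sigma$ be admissible and $u\in\fspq$. Put $u_j=\Phi_j(D)u$ and
$v=\sup_j2^{js}u_j^*$, so that $\norm{v}{L_{\vec p}}\le c\norm{u}{\fspq}$. For
$z\in\R$, the functions $u_j^z(y)=u_j(x',z,x'')$ form a ball sequence. Moreover
$2^{js}|u_j^z(y)|\le cv(x)$ when $x_m\in z+\Lambda_j$. So \eqref{slab-eq} gives
\begin{equation}\label{restr-eq}
 \norm{(u_j^z)_{j\ge J}}{E^\sigma}\le
 c\Norm{\chi_{\{|x_m-z|\le2^{-Ja_m}\}}\,v}{L_{\vec p}}\le c\norm{u}{\fspq}.
\end{equation}
The middle term tends to $0$ as $J\to\infty$, uniformly in $z$. This is clear
when $v$ is bounded with compact support, and such functions are dense in
$L_{\vec p}$. By Lemma~\ref{conv-lem}, $\sum_ju_j^z$ therefore converges in
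$L_{\tilde r}$, uniformly in $z$, and its norm is at most $c\norm{u}{\fspq}$.

Each term is continuous in $z$. Indeed $|\partial_{x_m}u_j|\le c_ju_j^*$, so the
same argument bounds $\partial_zu_j^z$ in $L_{\tilde p}$, uniformly in $z$. By
Nikol$'$skij's inequality it is bounded in $L_{\tilde r}$ as well, so
$z\mapsto u_j^z$ is Lipschitz with values in $L_{\tilde r}$.

Thus $\sum u_j$ converges in $C_{\mathrm b}(\R,L_{\tilde r})$. It also converges
to $u$ in $\cs'(\Rn)$, so the limits agree. This proves Theorem~\ref{exist-thm},
together with the formula $\gamma u=\sum u_j^0$.

\subsubsection{The range}
By this formula and \eqref{restr-eq},
$\norm{\gamma u}{A^\sigma}\le c\norm{u}{\fspq}$. Conversely, the series in
\eqref{ext-eq} converges in $\fspq$, so $\gamma U=\sum f_j$. This gives the
surjectivity and the equivalence of the quasi-norms. In particular $A^\sigma$ is
complete.

If $\sigma=0$ is admissible, then $\tilde r=\tilde p$, so
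$A^0\hookrightarrow L_{\tilde p}$. Given $f\in L_{\tilde p}$, choose
$j_0<j_1<\dots$ with
$\norm{f-\Psi_{j_\nu}(D)f}{L_{\tilde p}}\le2^{-\nu}\norm{f}{L_{\tilde p}}$. The
resulting telescopic series gives $\norm{f}{A^0}\le c\norm{f}{L_{\tilde p}}$.

\subsection{Proof of Theorem~\ref{main-thm}}
If (a) holds, then $A^\sigma=G^\sigma$ by Theorem~\ref{ball-thm}. So
Theorem~\ref{range-thm} gives (b), which implies (c) and (d). Taking
$f_j=\Phi_j(D)f$ in \eqref{ext-eq} shows that (a) also implies (e).

Suppose (c) holds. The map $u\mapsto(\Phi_j(D)\gamma u)_j$ from $\fspq$ to
$E^\sigma$ has a closed graph, since $\gamma$ is continuous into $L_{\tilde r}$.
Hence it is bounded. Combined with \eqref{ext-eq}, this gives \eqref{ball-eq},
and so (a).

Now let $\sigma>0$. By Theorem~\ref{ball-thm}, it remains to deduce from (d), and
from (e), that
\begin{equation}\label{GA-eq}
 \norm{f}{G^\sigma}\le c\norm{f}{A^\sigma}
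 \quad\text{for all }f\in\cs(\Rnl)\text{ with compact spectrum}.
\end{equation}
The left-hand side is finite for such $f$, which justifies the absorptions below.

\subsubsection{The implication from {\rm(d)}}
In view of (c), we may assume that $A^\sigma$ is a Besov or Lizorkin--Triebel
space $X$ with anisotropy $\tilde a$. The quasi-norms are equivalent by the
closed graph theorem. Let $R$ be a residue class modulo an integer $N\ge3$. Put
$g_j=\Phi_j(D)f$ for $j\in R$, and $g_j=0$ otherwise. The corona criterion in $X$
gives $\norm{\sum g_j}{A^\sigma}\le c\norm{f}{A^\sigma}$. So $\sum g_j=\sum f_j$
for a ball sequence with $\norm{f_j}{E^\sigma}\le c\norm{f}{A^\sigma}$. For
$j\in R$ put
\[
 e_j=\sum_{i\le j}g_i-\sum_{i\le j-3}f_i=\sum_{i\ge j-2}f_i-\sum_{i\ge j+N}g_i ,
\]
and let $e_j=0$ otherwise.

By the first expression, $(e_j)$ is a ball sequence, and $e_j-g_j$ has spectrum
in $\Pi_{j-3}$ and vanishes for $j<3$. Hence $g_j=e_j-\Psi_{j-2}(D)e_j$, so
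$|g_j|\le ce_j^*$. The second expression now gives
\[
 \norm{g_j}{E^\sigma}^\tau\le
 c\sum_{l\ge-2}2^{-l\sigma\tau}\norm{f_j}{E^\sigma}^\tau
 +c\sum_{l\ge N}2^{-l\sigma\tau}\norm{g_j}{E^\sigma}^\tau ,
\]
with $c$ independent of $N$. For a large fixed $N$ the last term can be absorbed.
Summation over the $N$ residue classes yields \eqref{GA-eq}.

\subsubsection{The implication from {\rm(e)}}
Let $K$ be the right-inverse, and let $T_if$ be the restriction of $\Phi_i(D)Kf$
to $x_m=0$. By \eqref{restr-eq}, $(T_if)$ is a ball sequence with sum $f$, and
$\norm{T_if}{E^\sigma}\le c\norm{f}{A^\sigma}$. The functional $f\mapsto T_if(0)$
is continuous on $\cs\hookrightarrow A^\sigma$, and $T_i$ commutes with
translations. So on $\cs$ the operator $T_i$ is a convolution with a tempered
distribution, and it commutes with $\Phi_j(D)$. With $g_j=\Phi_j(D)f$ and
$T_{-1}=0$, we get
\[
 g_j=\sum_{-1\le l<N}\Phi_j(D)T_{j+l}f+\sum_{l\ge N}T_{j+l}g_j .
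\]
By Proposition~\ref{mult-prop}, the first sum has $E^\sigma$-norm at most
$c_N\norm{f}{A^\sigma}$. For the second, apply \eqref{sign-eq} to the ball
sequences $(2^{i\sigma}T_ig_\nu)_i$. This gives, uniformly in $l\ge0$,
\[
 \norm{2^{(j+l)\sigma}T_{j+l}g_j}{E}^\tau
 \le c\,\mathbb E\Norm{\sum_\nu\eps_\nu g_\nu}{A^\sigma}^\tau
 \le c\norm{f}{G^\sigma}^\tau .
\]
Altogether
\[
 \norm{f}{G^\sigma}^\tau\le c_N^\tau\norm{f}{A^\sigma}^\tau
 +c\sum_{l\ge N}2^{-l\sigma\tau}\norm{f}{G^\sigma}^\tau ,
\]
and \eqref{GA-eq} follows by taking $N$ large.

\subsection{On Corollary~\ref{Cauchy-cor}}
Moments are linearly independent functionals on $C_0^\infty(\,]2^{-a_m},1[\,)$.
So there are $\psi_\nu$ with Fourier transforms in this space and
$\psi_\nu^{(\mu)}(0)=\delta_{\mu\nu}$ for $0\le\mu,\nu\le M$. As in
\eqref{ext-eq},
\[
 \Norm{\sum_j2^{-j\nu a_m}\psi_\nu(2^{ja_m}x_m)f_j(y)}{\fspq}
 \le c\norm{f_j}{E^{\sigma-\nu a_m}}.
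\]
For finite sequences, $\gamma\partial_{x_m}^\mu$ maps this function to
$\delta_{\mu\nu}\sum f_j$. So boundedness of the map in the corollary implies
\eqref{ball-eq} with $\sigma-Ma_m$ in place of $\sigma$, whence
$\sigma-Ma_m>\sigma_*$.

Conversely, assume this inequality. The operator $\partial_{x_m}^\nu$ lowers $s$
by $\nu a_m$ \cite[Lem.~3.22]{JS}, so boundedness follows from
Theorem~\ref{main-thm}. To get a right-inverse, apply the $\nu$th extension above
to the Littlewood--Paley pieces of the $\nu$th datum, and sum over $\nu$.

\section{Final remarks}\label{finl-sect}

Theorem~\ref{ball-thm} can be read without reference to traces. Taking $m=1$ and
renaming the exponents, it says that for $q<\infty$ the dyadic ball criterion
holds in $\fspq(\R^d)$ if and only if
\[
 s>\max\Big(\frac{|\vec a|}q,\
 \sum_{k=1}^d\frac{a_k}{\min(1,p_1,\dots,p_k)}\Big)-|\vec a| .
\]
This is the sharp form of \cite[Lem.~3.19]{JS}. Taking $m=n$ shows that the
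condition for Besov spaces in \cite[Lem.~3.21]{JS} cannot be weakened when the
exponents are finite.

The spaces $A^\sigma$ are of the kind studied axiomatically by Hedberg and
Netrusov \cite{HN} and, in the anisotropic case, by Lindemulder \cite{Lin}.
Descriptions of such spaces by differences can be found there.

For $0<\sigma\le\sigma_*$, Theorem~\ref{main-thm} excludes bounded linear
right-inverses that commute with tangential translations. We have not determined
for which of these $\sigma$ there is a bounded linear right-inverse without this
property.

\begin{thebibliography}{99}

\bibitem{Aus} P.~Auscher, \emph{Change of angle in tent spaces},
C.~R. Math. Acad. Sci. Paris \textbf{349} (2011), 297--301.

\bibitem{Bag} R.~J. Bagby, \emph{An extended inequality for the maximal
function}, Proc. Amer. Math. Soc. \textbf{48} (1975), 419--422.

\bibitem{BP} A.~Benedek and R.~Panzone, \emph{The spaces $L^P$, with mixed norm},
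Duke Math. J. \textbf{28} (1961), 301--324.

\bibitem{Ber85} M.~Z. Berkolaiko, \emph{Theorems on traces on coordinate
subspaces for some spaces of differentiable functions with anisotropic mixed
norm}, Dokl. Akad. Nauk SSSR \textbf{282} (1985), 1042--1046.

\bibitem{Ber87} M.~Z. Berkolaiko, \emph{Traces of functions in generalized
Sobolev spaces with a mixed norm on an arbitrary coordinate subspace. I, II},
Trudy Inst. Mat. Sib. Otd. AN SSSR \textbf{7} (1987), 30--44; \textbf{9} (1987),
34--41.

\bibitem{CWYZ} D.-C. Chang, S.~Wang, D.~Yang and Y.~Zhang,
\emph{Littlewood--Paley characterizations of Hardy-type spaces associated with
ball quasi-Banach function spaces}, arXiv:1911.04953.

\bibitem{CS} M.~Christ and A.~Seeger, \emph{Necessary conditions for
vector-valued operator inequalities in harmonic analysis}, Proc. London Math.
Soc. (3) \textbf{93} (2006), 447--473.

\bibitem{DHP} R.~Denk, M.~Hieber and J.~Pr\"uss, \emph{Optimal
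$L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous
data}, Math. Z. \textbf{257} (2007), 193--224.

\bibitem{FJS} W.~Farkas, J.~Johnsen and W.~Sickel, \emph{Traces of anisotropic
Besov--Lizorkin--Triebel spaces---a complete treatment of the borderline cases},
Math. Bohem. \textbf{125} (2000), 1--37.

\bibitem{FJ} M.~Frazier and B.~Jawerth, \emph{A discrete transform and
decompositions of distribution spaces}, J. Funct. Anal. \textbf{93} (1990),
34--170.

\bibitem{HN} L.~I. Hedberg and Yu.~Netrusov, \emph{An axiomatic approach to
function spaces, spectral synthesis, and Luzin approximation}, Mem. Amer. Math.
Soc. \textbf{188} (2007), no.~882.

\bibitem{JMS} J.~Johnsen, S.~Munch Hansen and W.~Sickel, \emph{Anisotropic
Lizorkin--Triebel spaces with mixed norms---traces on smooth boundaries},
Math. Nachr. \textbf{288} (2015), 1327--1359.

\bibitem{JS07} J.~Johnsen and W.~Sickel, \emph{A direct proof of Sobolev
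embeddings for quasi-homogeneous Lizorkin--Triebel spaces with mixed norms},
J. Funct. Spaces Appl. \textbf{5} (2007), 183--198.

\bibitem{JS} J.~Johnsen and W.~Sickel, \emph{On the trace problem for
Lizorkin--Triebel spaces with mixed norms}, Math. Nachr. \textbf{281} (2008),
669--696. Statements and numbering are quoted from arXiv:1702.00712.

\bibitem{Lin} N.~Lindemulder, \emph{An intersection representation for a class of
anisotropic vector-valued function spaces}, arXiv:1903.02980.

\bibitem{Wei} P.~Weidemaier, \emph{Maximal regularity for parabolic equations
with inhomogeneous boundary conditions in Sobolev spaces with mixed $L_p$-norm},
Electron. Res. Announc. Amer. Math. Soc. \textbf{8} (2002), 47--51.

\end{thebibliography}
\end{document}
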